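\documentclass[3p]{elsarticle}
\usepackage{amssymb,amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\M}{{\rm M}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ \ }
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}
\begin{frontmatter}
\title{Necessary and sufficient conditions for existence, uniqueness and stability of $L^1$ solutions of multidimensional BSDEs with generators of one-sided Osgood type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study multidimensional backward stochastic differential equations (BSDEs) with integrable parameters. The generator is of one-sided Osgood type in $y$. In $z$ it has a concave modulus of continuity $\phi(r)\le\lam r$ and a concave growth bound $h$. We determine all pairs $(\phi,h)$ for which an $L^1$ solution always exists, and all pairs for which it is always unique. The latter are exactly the pairs for which it is stable. No extra condition on the Osgood function is needed, which removes a restriction from a theorem of Fan. For monotone generators of growth $|z|^\alpha$ we also find the modulus of continuity of the solution map in $L^1$, up to a constant factor. The proofs rest on a size-biased change of measure and on a selection argument that replaces the comparison theorem.
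\end{abstract}

\begin{keyword}
Backward stochastic differential equation \sep $L^1$ solution \sep One-sided Osgood condition \sep Non-uniqueness \sep Optimal stability estimate
\MSC[2010] 60H10
\end{keyword}
\end{frontmatter}

\section{Introduction}

Fix $T>0$ and integers $k,d\ge1$. Let $B$ be a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\F,\PP)$, let $(\F_t)$ be its augmented filtration, and write $\E_t=\E[\,\cdot\,|\F_t]$. All stopping times take values in $[0,T]$. Vectors and matrices carry the Euclidean norm, and $e_1$ is the first basis vector of $\R^k$. For $p>0$, $\s^p$ and $\M^p$ are the spaces of continuous adapted, respectively progressively measurable, processes for which
$$
\|y\|_{\s^p}:=\Big(\E\sup_{t\le T}|y_t|^p\Big)^{1\wedge1/p},\qquad
\|z\|_{\M^p}:=\Big(\E\Big(\int_0^T|z_t|^2\dd t\Big)^{p/2}\Big)^{1\wedge1/p}
$$
is finite. A process $y$ is of class (D) if the variables $y_\tau$, with $\tau$ a stopping time, are uniformly integrable. We put $\|y\|_1:=\sup_\tau\E|y_\tau|$.

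A \emph{modulus} is a continuous, concave, nondecreasing function $\psi:\R^+\to\R^+$ that vanishes only at $0$. A modulus is subadditive and $\psi(r)/r$ is nonincreasing. Hence $\psi(br)\le b\psi(r)$ for $b\ge1$, and $\psi(r')\le\psi(r)+r'\psi(r)/r$.

We consider the BSDE
\begin{equation}
y_t=\xi+\int_t^Tg(s,y_s,z_s)\dd s-\int_t^Tz_s\dd B_s,\qquad t\in[0,T],\tag{1}
\end{equation}
where $\xi\in L^1:=L^1(\F_T;\R^k)$ and $g:\Omega\times[0,T]\times\R^k\times\R^{k\times d}\to\R^k$ is progressively measurable for each $(y,z)$.

\head{Definition 1} A solution of (1) is a progressively measurable pair $(y,z)$ such that, almost surely, $\int_0^T(|z_t|^2+|g(t,y_t,z_t)|)\dd t<\infty$ and (1) holds for all $t$.

\head{Definition 2} A solution is a class (D) solution if $y$ is of class (D). It is an $L^1$ solution if in addition $(y,z)\in\s^\beta\times\M^\beta$ for all $\beta\in(0,1)$.\medskip

The square integrable theory goes back to Pardoux and Peng \cite{PP}. For integrable parameters, Briand et al.\ \cite{BDH} proved existence and uniqueness when $g$ is monotone in $y$, Lipschitz in $z$, and grows like $|z|^\alpha$ with $\alpha<1$. Fan \cite{Fan18} replaced monotonicity by a one-sided Osgood condition with a function $\rho$, and proved a stability theorem. When $\alpha\ge1/2$, his existence and stability theorems also require
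\begin{equation}
\int_{0^+}\frac{u^{\bar p-1}}{\rho^{\bar p}(u)}\dd u=\infty\quad\text{for some }\bar p>1,\tag{2}
\end{equation}
which excludes $\rho(u)=u\ln(1/u)$. Lai, Li and Fan \cite{LLF} extended existence and uniqueness to stochastic coefficients and general horizons, keeping both the power growth and (2). Under the hypotheses of \cite{BDH}, Klimsiak and Rzymowski \cite{KR} proved a H\"older stability estimate, with an exponent below $1/4$.

For $k=1$, Fan, Hu and Tang \cite{FHT1,FHT2} obtained existence under the growth $|z|/\ln^p|z|$ with $p>1/2$, and under iterated logarithmic refinements of it. Their proof uses the comparison theorem. For uniqueness they assume that the \emph{increments} of $g$ in $z$ obey a bound of the same kind. So uniqueness is known to follow from small growth, as in \cite{BDH}, and from small increments, as in \cite{FHT1}.

The present paper finds the exact balance between these two properties, in every dimension. Let $\phi$ and $h$ be moduli with $\phi(r)\le\lam r$. We assume that $\phi$ bounds the increments of $g$ in $z$ and that $h$ bounds its growth; see (H1)--(H3) in Section 2. The setting of \cite{Fan18} is $\phi(r)=\lam r$, $h(r)=\gamma r^\alpha$. Put
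$$
K(b;r,r'):=\int_r^{r'}\frac{\big(\phi(u)\wedge b\,h(u)\big)^2}{u^3}\dd u,\qquad K(b):=K(b;1,\infty),\qquad b_n:=e^{2^n},
$$
and consider the following conditions, with the convention $1/\infty=0$.

\head{(E)} $K(1)<\infty$.

\head{(U)} $\displaystyle\sum_{n\ge1}\frac{4^n}{K(b_n;r_n,r_{n+1})}=\infty$ for every sequence $1\le r_1<r_2<\cdots$.

\head{(U$'$)} $\displaystyle\int_1^\infty\frac{\ln b}{b\,K(b)}\dd b=\infty$.\medskip

Condition (U) implies (E): if $K(1)=\infty$, we can choose the $r_n$ with $K(b_n;r_n,r_{n+1})=8^n$. Our results hold for all $k,d,T$ and every Osgood function $\rho$.
\begin{itemize}
\item An $L^1$ solution exists for all $(\xi,g)$ if and only if (E) holds (Theorems 2 and 3).
\item It is unique for all $(\xi,g)$ if and only if (U) holds, and (U) is also equivalent to stability (Theorems 1, 3 and 4).
\item If $\phi/h$ is nondecreasing, which is automatic for $\phi(r)=\lam r$, then (U) is equivalent to (U$'$) (Proposition 6).
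\item Under the hypotheses of \cite{BDH}, the optimal modulus of continuity of the solution map is
$$
\eps\exp\Big(\lam\sqrt{2T\ln(1/\eps)/(1-\alpha)}\,\Big),
$$
up to a constant factor (Theorem 5).
\end{itemize}
In particular, (2) is unnecessary. We keep constant coefficients, a finite horizon and Lipschitz continuity in $z$. Thus the stochastic coefficients of \cite{LLF} and the non-Lipschitz scalar generators of \cite{FHT1,FHT2} are not covered.

Between (E) and (U) there is no stability estimate and, for $k\ge2$, no comparison theorem. We therefore combine the localization of Briand and Hu \cite{BH} with a Mittag-Leffler type selection in decomposable sets, a notion from Hiai and Umegaki \cite{HU}. For uniqueness we use the difference of two solutions to change the measure, in the spirit of F\"ollmer \cite{Fo}, and extract one typical path. Condition (U) forbids that path. It plays a role similar to T\"acklind's condition for the heat equation \cite{Ta}. The a priori bound uses the test function method of \cite{FHT1}, and factors of the form $\exp(\lam\sqrt{2T\ln x})$ appear in the work of Hu and Tang \cite{HT} on linear growth.

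Section 2 contains the assumptions and preliminary estimates. Section 3 proves uniqueness and existence. Section 4 shows that the conditions are necessary and gives examples. Section 5 treats stability.

\section{Preliminaries}

Fix moduli $\rho,\phi,h$ and constants $A,\lam>0$ with $\int_{0^+}{\rm d}u/\rho(u)=\infty$, $\rho(u)\le A(1+u)$ and $\phi(r)\le\lam r$. The pointwise conditions below hold ${\rm d}\PP\times{\rm d}t$-a.e., for all values of the variables.

\head{(H1)} $\langle y_1-y_2,\,g(t,y_1,z)-g(t,y_2,z)\rangle\le|y_1-y_2|\,\rho(|y_1-y_2|)$.

\head{(H2)} $g$ is continuous in $y$ and $\E\int_0^T|g(t,0,0)|\dd t<\infty$. For each $r>0$, the process $\Phi_r(t):=\sup_{|y|\le r}|g(t,y,0)|$ satisfies $\int_0^T\Phi_r(t)\dd t<\infty$ a.s.

\head{(H3)} There is a progressively measurable process $g_t\ge0$ with $\E\int_0^Tg_t\dd t<\infty$ such that
$$
|g(t,y,z_1)-g(t,y,z_2)|\le\phi(|z_1-z_2|),\qquad |g(t,y,z)-g(t,y,0)|\le h(g_t+|y|+|z|).
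$$

\noindent We write
$$
\bar h:=\phi\wedge h,\qquad f_t:=A+|g(t,0,0)|+\lam g_t,\qquad \Gamma(\xi,g):=1+\E\Big[|\xi|+\int_0^Tf_t\dd t\Big].
$$
The letter $C$ denotes constants that depend only on $\rho,\phi,h,\lam,A,T$ and, where it appears, on a bound $\Gamma$ for the data. An inequality between differentials means that the difference of the two sides is a nondecreasing process.

Let ${\rm d}y=-G\dd t+z\dd B$ and $\eta>0$. Set $X=(\eta^2+|y|^2)^{1/2}$, $\sigma=y^*z/X$ and $\nu=(|z|^2-|\sigma|^2)^{1/2}$. It\^o's formula gives
\begin{equation}
{\rm d}X=\Big(\frac{\nu^2}{2X}-\frac{\langle y,G\rangle}{X}\Big)\dd t+\sigma\dd B,\qquad\text{and}\qquad |z|\le|\sigma|+\nu.\tag{3}
\end{equation}

\head{Lemma 1} Let $\theta\le\theta'$ be stopping times. On $[\theta,\theta']$ let ${\rm d}y=-G\dd t+z\dd W$, where $W$ is a Brownian motion under a probability $\Q$, and let $\langle y,G\rangle\le|y|F$ with $F\ge0$. Suppose that $\E^\Q[|y_\tau|+\int_\theta^{\theta'}F\dd t]\le L$ for all stopping times $\theta\le\tau\le\theta'$. Then for $r>0$,
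$$
\Q\Big(\sup_{[\theta,\theta']}|y|\ge r\Big)\le\frac Lr,\qquad \Q\Big(\int_\theta^{\theta'}|z|^2\dd t\ge r^2\Big)\le\frac{3L}r .
$$

\head{Proof} Let $\tau=\inf\{t\ge\theta:|y_t|\ge r\}\wedge\theta'$. The first bound is Markov's inequality for $|y_\tau|$. On $\{\tau>\theta\}$ we have $|y|\le r$ on $[\theta,\tau]$, so It\^o's formula for $|y|^2$ gives $\E^\Q\int_\theta^\tau|z|^2\dd t\le2rL$. The second bound follows.\fin

\head{Proposition 1} Assume (E) and (H1)--(H3), and let $(y,z)$ be a class (D) solution of (1). Then, for a constant $C_0\ge1$ independent of the data,
\begin{equation}
|y_t|\le U_t:=C_0\,\E_t\Big[1+|\xi|+\int_0^Tf_s\dd s\Big].\tag{4}
\end{equation}
There is a process $F\ge0$ with $\langle y_t,g(t,y_t,z_t)\rangle\le|y_t|F_t$ and $\|y\|_1+\E\int_0^TF\dd t\le C\,\Gamma(\xi,g)$. Moreover, $(y,z)$ is an $L^1$ solution.

\head{Proof} By (H3), $|g(t,0,z)-g(t,0,0)|\le\bar h(g_t+|z|)\le\lam g_t+\bar h(|z|)$. By (H1) we can therefore take $F=f+A|y|+\bar h(|z|)$.

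Use (3) with $\eta=1$. Define $\Psi$ on $[1,\infty)$ by $\Psi(1)=1$ and $\Psi'(r)=\exp K(1;1,r)$, and put $L=e^{K(1)}$ and $w=\bar h(X)/X$. Then $1\le\Psi'\le L$, $X\le\Psi(X)\le LX$ and $\Psi''(X)=\Psi'(X)w^2/X$. Also
$$
2\bar h(|z|)\le2\bar h(X)+2w|\sigma|+2\lam\nu\le\frac{w^2|\sigma|^2+\nu^2}{2X}+(2\lam+2+2\lam^2)X .
$$
Hence, with $c=L(A+2\lam+2+2\lam^2)$,
$$
{\rm d}\Psi(X)\ge\big(\bar h(|z|)-Lf-c\Psi(X)\big)\dd t+\Psi'(X)\sigma\dd B .
$$
Multiply by $e^{ct}$, localize, and pass to the limit using the class (D) property and monotone convergence. This gives
$$
X_t+\E_t\int_t^T\bar h(|z_s|)\dd s\le Le^{cT}\,\E_t\Big[X_T+\int_t^Tf_s\dd s\Big],
$$
which proves (4) and the bound on $F$. The last assertion follows from Lemma 1.\fin

\head{Proposition 2} Let $g$ satisfy (H1) and (H3). Let $(y,z)$ and $(y',z')$ solve the equations with generators $g$ and $g'$ on $[0,\tau]$, and put $\Delta_t=|g-g'|(t,y'_t,z'_t)$. If $|y-y'|\le R$ on $[0,\tau]$, then
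$$
\E\Big[\sup_{t\le\tau}|y_t-y'_t|^2+\int_0^\tau|z_t-z_t'|^2\dd t\Big]\le\omega_R\Big(\E\Big[|y_\tau-y'_\tau|+\int_0^\tau\Delta_t\dd t\Big]\Big).
$$
Here $\omega_R$ is nondecreasing, depends only on $R,\rho,\lam,T$, and $\omega_R(0)=\omega_R(0+)=0$.

\head{Proof} Let $\eps$ be the argument of $\omega_R$, and let $\bar\rho(u)=2\sqrt u\,\rho(\sqrt u)+2\lam^2u$. Since $\rho$ is an infimum of affine functions with nonnegative coefficients, $\bar\rho$ is concave. Also $\int_{0^+}{\rm d}u/\bar\rho(u)=\int_{0^+}{\rm d}r/(\rho(r)+\lam^2r)=\infty$, because $\rho(r)\ge\rho(1)r$ on $[0,1]$. For $v(t)=\E|y_{t\wedge\tau}-y'_{t\wedge\tau}|^2$, It\^o's formula and Jensen's inequality give
$$
v(t)+\frac12\E\int_{t\wedge\tau}^\tau|z_s-z_s'|^2\dd s\le2R\eps+\int_t^T\bar\rho(v(s))\dd s .
$$
By Bihari's inequality the right side tends to $0$ with $\eps$, uniformly in the data. The supremum is then controlled by the Burkholder--Davis--Gundy inequality, since the local martingale in It\^o's formula has bracket at most $4R^2\int_0^\tau|z-z'|^2\dd t$.\fin

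The next result is Corollary 2 of Fan \cite{Fan15} with $p=2$. It is the only theorem on BSDEs that we quote.

\head{Proposition 3} Let $g$ satisfy (H1), be continuous in $y$, and be uniformly Lipschitz in $z$. Suppose that $\E\int_0^T\Phi_r\dd t<\infty$ for all $r$, and that $\E[|\xi|^2+(\int_0^T|g(t,0,0)|\dd t)^2]<\infty$. Then (1) has a unique solution in $\s^2\times\M^2$.\medskip

A set $\mathcal V$ of $\mathcal G$-measurable random vectors is \emph{decomposable} if $v\one_S+v'\one_{S^c}\in\mathcal V$ whenever $v,v'\in\mathcal V$ and $S\in\mathcal G$.

\head{Lemma 2} Let $\mathcal V_1\supset\mathcal V_2\supset\cdots$ be nonempty decomposable sets of $\R^k$-valued random vectors, all bounded by one constant $R$. For each $\eps>0$ there is $m$ with the following property. For all $m'\ge m$ and $v\in\mathcal V_m$, some $v'\in\mathcal V_{m'}$ satisfies $\E|v-v'|\le4\eps$.

\head{Proof} Let $q_1,\dots,q_I$ be an $\eps$-net of the ball of radius $R$, and let $d_{m,i}=\operatorname{ess\,inf}_{v\in\mathcal V_m}|v-q_i|$. These variables are bounded and nondecreasing in $m$. So we can fix $m$ with $\sum_i\E[d_{m',i}-d_{m,i}]\le\eps$ for all $m'\ge m$.

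Given $v\in\mathcal V_m$, partition $\Omega$ into sets $S_i\in\mathcal G$ on which $|v-q_i|\le\eps$. Then $d_{m,i}\le\eps$ on $S_i$. By decomposability the family $\{|v'-q_i|:v'\in\mathcal V_{m'}\}$ is stable under minima. Hence there is $v_i\in\mathcal V_{m'}$ with $\E[|v_i-q_i|-d_{m',i}]\le\eps/I$. The vector $v'=\sum_iv_i\one_{S_i}$ belongs to $\mathcal V_{m'}$, and
$$
|v-v'|\le2\eps+\sum_i(d_{m',i}-d_{m,i})+\sum_i(|v_i-q_i|-d_{m',i}).
$$
Take expectations.\fin

\section{Existence and uniqueness of the $L^1$ solution}

The main results of this section are the following.

\head{Theorem 1} Assume (U) and (H1)--(H3). For each $\xi\in L^1$, BSDE (1) has at most one class (D) solution.

\head{Theorem 2} Assume (E) and (H1)--(H3). For each $\xi\in L^1$, BSDE (1) has an $L^1$ solution.\medskip

We prove Theorem 1 in a form that will also give stability. A \emph{$(\Gamma,\eps)$-pair} consists of class (D) solutions $(y,z)$ and $(y',z')$ with parameters $(\xi,g)$ and $(\xi',g')$, where both generators satisfy (H1)--(H3) and
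$$
\Gamma(\xi,g)\vee\Gamma(\xi',g')\le\Gamma,\qquad \E\Big[|\xi-\xi'|+\int_0^T\Delta_t\dd t\Big]\le\eps,\qquad\Delta_t:=|g-g'|(t,y'_t,z'_t).
$$
For such a pair put $\hat y=y-y'$, $\hat z=z-z'$ and $\zeta_t=g_t+|y'_t|+|z_t|+|z'_t|$. By (H1) and (H3),
$$
\langle\hat y,\,g(t,y,z)-g'(t,y',z')\rangle\le|\hat y|\big(\rho(|\hat y|)+\Delta+\phi(|\hat z|)\wedge2h(\zeta)\big).
$$
Apply (3) to $\hat y$, and use $\phi(|\hat z|)\le\phi(|\sigma|)+\lam\nu$ and $\lam\nu\le\nu^2/(2X)+\lam^2X/2$. Then $X^\eta:=(\eta^2+|\hat y|^2)^{1/2}$ satisfies
\begin{equation}
{\rm d}X^\eta\ge-\Big(\rho(|\hat y|)+\frac{\lam^2}2X^\eta+\Delta+\phi(|\sigma|)\wedge2h(\zeta)\Big)\dd t+\sigma\dd B.\tag{5}
\end{equation}
Put $A_1=2A+\lam^2/2$. The key step turns an inequality of this kind into a deterministic one.

\head{Proposition 4} Assume (E), and consider a $(\Gamma,\eps)$-pair with $\eps>0$. Let $x$ be a positive continuous semimartingale of class (D) such that, for some process $\sigma$,
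\begin{equation}
{\rm d}x\ge-(A_1x+D)\dd t+\sigma\dd B,\qquad D:=\phi(|\sigma|)\wedge2h(\zeta),\qquad \E x_T\le2\eps.\tag{6}
\end{equation}
Let $\theta$ be a stopping time, $\mu=\E x_\theta$ and $a\in(0,1/4]$. Then there are deterministic functions $q\in L^2(0,T;\R^+)$ and $\ell$, with $\ell$ continuous, nondecreasing and $\ell(0)=0$, that have the following properties. With
$$
s(t)=\int_0^tq^2\dd u,\qquad R(t)=\exp\big((\tfrac12-a)s(t)-C/a\big),
$$
we have
\begin{equation}
\ell(T)\ge\ln(\mu/\eps)-C,\qquad \ell(t)\le\lam\sqrt{Ts(t)},\tag{7}
\end{equation}
and, for all $t\le t'$,
\begin{equation}
\ell(t')-\ell(t)\le C+\int_t^{t'}q\,\min\Big\{\frac{\phi(\mu R)}{\mu R},\ \frac{Ce^\ell}{\mu}\,\frac{h(R)}{R}\Big\}\dd u.\tag{8}
\end{equation}
The constant $C$ does not depend on $a$, $\theta$ or $\eps$.

\head{Proof} Since $x$ is of class (D), there is a stopping time $\theta'\ge\theta$ such that $\int_\theta^{\theta'}|\sigma/x|^2\dd t$ is bounded and $\E x_{\theta'}\le3\eps$. On $[\theta,\theta']$ put $p=\sigma/x$ and $\dot\ell=D/x$, and let both vanish elsewhere. Put $\ell_0=0$, $q=|p|$, $s_t=\int_0^tq^2\dd u$, and
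$$
N_t=\frac{x_\theta}\mu\exp\Big(\int_\theta^tp\dd B-\frac{s_t}2\Big),\qquad t\ge\theta .
$$
We have $\dot\ell\le\lam q$. Together with It\^o's formula for $\ln x$, this gives, on $[\theta,\theta']$,
\begin{equation}
\ell_t\le\lam\sqrt{Ts_t}\le\frac a2s_t+\frac{\lam^2T}{2a},\qquad x_t\ge\mu N_te^{-\ell_t-A_1T}.\tag{9}
\end{equation}
Define a probability by ${\rm d}\Q=N_{\theta'}\dd\PP$. After time $\theta$, $W=B-\int p^*\dd t$ is a $\Q$-Brownian motion, and $\ln N_t=\ln N_\theta+\int_\theta^tp\dd W+s_t/2$.

The process $\tilde y=y/N$ satisfies
$$
{\rm d}\tilde y=-N^{-1}g(t,y,z)\dd t+\tilde z\dd W,\qquad \tilde z:=z/N-\tilde yp .
$$
With $F$ from Proposition 1, we have $\E^\Q|\tilde y_\tau|=\E|y_\tau|$ for $\theta\le\tau\le\theta'$, and $\E^\Q\int_\theta^{\theta'}F/N\dd t=\E\int_\theta^{\theta'}F\dd t$. So Lemma 1 applies to $(\tilde y,\tilde z)$ under $\Q$ with $L=C$. The same holds for the processes $(\tilde y',\tilde z')$ built from $(y',z')$. Also $\E^\Q\int_\theta^{\theta'}(g_t+|y'_t|)/N_t\dd t\le C$. Put $\varrho_t=(g_t+|y'_t|)/N_t+|\tilde z_t|+|\tilde z'_t|$, so that
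\begin{equation}
\zeta\le N\big(\varrho+(|\tilde y|+|\tilde y'|)q\big).\tag{10}
\end{equation}
For $C$ large, each of the following events has $\Q$-probability at least $9/10$.
\begin{itemize}
\item[(a)] $e^{-\ell_T}\le C\eps/\mu$. Indeed, (9) gives $\E^\Q e^{-\ell_T}\le3e^{A_1T}\eps/\mu$.
\item[(b)] $N_\theta\ge1/10$. Indeed, $\Q(N_\theta<1/10)=\E[N_\theta\one_{N_\theta<1/10}]$.
\item[(c)] $\int_\theta^tp\dd W\ge-as_t/2-3/a$ for all $t\ge\theta$. This is the maximal inequality for $\exp(-a\int p\dd W-a^2s/2)$.
\item[(d)] $\sup_{[\theta,\theta']}(|\tilde y|+|\tilde y'|)+\int_\theta^{\theta'}\varrho\dd t\le C$. This follows from the estimates above.
\end{itemize}
Fix a sample point in all four events, outside the null sets involved, and take $q$ and $\ell$ along it. Then (7) holds. By (b), (c) and (9), on $[\theta,\theta']$ we have $Ne^{-\ell-A_1T}\ge R$. Hence $N\ge R$ and $x\ge\mu R$.

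Where $q\le1+\varrho$ we have $\dot\ell\le\lam(1+\varrho)$, and by (d) these times contribute at most $C$ to $\ell$. Where $q>1+\varrho$, (10) and (d) give $\zeta\le CNq$. Since $q>1$ there,
$$
\dot\ell\le q\min\Big\{\frac{\phi(x)}x,\ C\,\frac Nx\,\frac{h(N)}N\Big\}\le q\min\Big\{\frac{\phi(\mu R)}{\mu R},\ \frac{Ce^\ell}\mu\,\frac{h(R)}R\Big\}.
$$
This proves (8).\fin

To remove the effect of $\rho$, we first control only the large values of $\hat y$. Taking $\eta=1$, define
$$
V_t:=\big(X^1_t-e^{A_1(T-t)}\big)^+ .
$$

\head{Proposition 5} Assume (U). For each $\Gamma$ and $\mu_0\in(0,1)$ there is $\eps>0$ such that $\|V\|_1\le\mu_0$ for every $(\Gamma,\eps)$-pair.

\head{Proof} We have $\rho(|\hat y|)\le2AX^1$ and $V_T\le|\xi-\xi'|$. By (5) and Tanaka's formula, $x_t=\eps+V_t+\int_0^t\Delta\dd u$ satisfies (6), with $\sigma\one_{V>0}$ in place of $\sigma$.

Suppose the assertion fails. Then for every $\eps>0$ there are a pair and a stopping time $\theta$ with $\mu=\E x_\theta>\mu_0$. Apply Proposition 4 with $a=1/4$, and put $r(t)=\mu_0R(t)$. Then ${\rm d}\ln r=q^2\dd t/4$, and the minimum in (8) is at most
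$$
r^{-1}\min\{\phi(r),\ C\mu_0^{-1}e^\ell h(r)\}.
$$
Choose $n_1$, independent of $\eps$, so that $C\le2^{n-3}$ and $C\mu_0^{-1}e^{2^{n-1}}\le b_n$ for all $n\ge n_1$. By (7) we may also require that $r(t)\ge1$ whenever $\ell(t)\ge2^{n_1-2}$.

Given $n_2>n_1$, take $\eps$ so small that (7) gives $\ell(T)\ge2^{n_2-1}$. For $n_1\le n\le n_2+1$, let $t_n$ be the first time at which $\ell=2^{n-2}$, and put $r_n=r(t_n)$. By (8) and the Cauchy--Schwarz inequality,
$$
2^{n-3}\le(t_{n+1}-t_n)^{1/2}\big(4K(b_n;r_n,r_{n+1})\big)^{1/2}.
$$
Therefore
\begin{equation}
\sum_{n=n_1}^{n_2}\frac{4^n}{K(b_n;r_n,r_{n+1})}\le256\,T.\tag{11}
\end{equation}
Let $n_2\to\infty$ and pass to a diagonal subsequence along which each $r_n$ converges in $[1,\infty]$. Since $K(b_n)\le b_n^2K(1)<\infty$, the function $K(b_n;\cdot,\cdot)$ is continuous on $\{1\le r\le r'\le\infty\}$. So the limit sequence satisfies (11) for every $n_2$. In particular it is finite and strictly increasing. Redefining $r_1,\dots,r_{n_1}$ as any increasing numbers in $[1,r_{n_1+1})$, we contradict (U).\fin

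\head{Proof of Theorem 1} Two class (D) solutions of (1) form a $(\Gamma(\xi,g),\eps)$-pair for every $\eps>0$. So $V=0$ by Proposition 5, and $\hat y$ is bounded. Proposition 2 with $\tau=T$ gives $\hat y=0$ and $\hat z=0$.\fin

\head{Proof of Theorem 2} \emph{Step 1: localization.} By (H2) and the Borel--Cantelli lemma, there are constants $c_j>0$ for which $\Xi_t=\sum_{j\ge1}c_j\int_0^t\Phi_j\dd s$ is a.s.\ finite and continuous. With $U$ from (4), put $R_n=U_0+n$ and
$$
\tau_n=\inf\{t:U_t+\Xi_t\ge R_n\}\wedge T .
$$
Almost surely $\tau_n=T$ for large $n$. Let $\mathcal T_m$ be the set of stopping times $\theta$ with $\tau_m\le\theta\le\tau_{m'}$ for some integer $m'$.

For such $\theta$, the terminal value $\E[\xi|\F_\theta]$ and each integral $\int_0^\theta\Phi_j\dd t$ are bounded. By Proposition 3, the BSDE with this terminal value and generator $g\one_{t\le\theta}$ has a unique solution $(y^\theta,z^\theta)\in\s^2\times\M^2$. By Proposition 1, $|y^\theta|\le U$ on $[0,\theta]$.

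\emph{Step 2: selection.} For $m\ge n$ let $\mathcal V_{n,m}=\{y^\theta_{\tau_n}:\theta\in\mathcal T_m\}$. These sets are nonempty, decrease in $m$, and are bounded by $R_n$.

They are also decomposable over $\F_{\tau_n}$. Indeed, let $\theta,\theta'\in\mathcal T_m$ and $S\in\F_{\tau_n}$. Then $\theta''=\theta\one_S+\theta'\one_{S^c}$ belongs to $\mathcal T_m$. On $[\tau_n,T]$, the processes $y^{\theta''}$ and $y^\theta\one_S+y^{\theta'}\one_{S^c}$ solve the same equation. Extended to $[0,\tau_n]$ as martingales, both solve the BSDE with generator $g\one_{\tau_n<t\le\theta''}$. They therefore agree by Proposition 3.

Choose $\eps_n>0$ with $\omega_{2R_n}(4\eps_n)\le4^{-n}$. Let $m_n\ge n$ be given by Lemma 2 for $(\mathcal V_{n,m})_{m\ge n}$ and $\eps_n$. We may take $m_n$ increasing. Start from any $\theta_1\in\mathcal T_{m_1}$. Given $\theta_n\in\mathcal T_{m_n}$, Lemma 2 provides $\theta_{n+1}\in\mathcal T_{m_{n+1}}$ with
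$$
\E\big|y^{\theta_{n+1}}_{\tau_n}-y^{\theta_n}_{\tau_n}\big|\le4\eps_n .
$$
By Proposition 2,
$$
\E\Big[\sup_{t\le\tau_n}|y_t^{\theta_{n+1}}-y_t^{\theta_n}|^2+\int_0^{\tau_n}|z_t^{\theta_{n+1}}-z_t^{\theta_n}|^2\dd t\Big]\le4^{-n}.
$$

\emph{Step 3: passage to the limit.} On each $[0,\tau_j]$, the sequence $(y^{\theta_n},z^{\theta_n})$ converges in $\s^2\times\M^2$, and $y^{\theta_n}$ converges uniformly a.s. The limits are consistent and define a pair $(y,z)$ on $[0,T]$ with $|y|\le U$.

On $[0,\tau_j]$ and for $n\ge j$ we have $|g(t,y^{\theta_n},z^{\theta_n})-g(t,y^{\theta_n},z)|\le\lam|z^{\theta_n}-z|$. Moreover, $g(t,y^{\theta_n},z)\to g(t,y,z)$, with the pathwise integrable bound $\Phi_{R_j}+\lam|z|$. So $(y,z)$ solves the equation on $[0,\tau_j]$. On $\{\tau_j=T\}$ we have $y_T^{\theta_n}=\xi$ for $n\ge j$, and hence $y_T=\xi$. Thus $(y,z)$ is a class (D) solution of (1). It is an $L^1$ solution by Proposition 1.\fin

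\section{Necessity of the conditions and examples}

\head{Theorem 3} (i) If (E) fails, there are $\xi\in L^1$ and a generator satisfying (H1)--(H3) for which (1) has no class (D) solution.

(ii) If (U) fails, there are $\xi\in L^1$ and a generator satisfying (H1)--(H3) for which (1) has two different $L^1$ solutions.

In both cases the generator does not depend on $y$, vanishes at $z=0$, and satisfies (H3) with $g_t\equiv0$.\medskip

The counterexamples are built from the following step.

\head{Lemma 3} Let $\kappa,\delta,a>0$, and let $X_s\ge0$ be bounded and $\F_s$-measurable. On $[s,s+\delta]$ there are scalar processes $X$ and $Z$, with $X$ starting from $X_s$, such that ${\rm d}X=-\kappa Z\dd t+Z\dd B^1$ and
$$
0\le X,\ \sqrt\delta\,Z\le X_se^{(a+3)^2/2},\qquad \E_sX_{s+\delta}\le X_se^{-\kappa a\sqrt\delta},\qquad \PP(X_{s+\delta}=0\,|\,\F_s)\ge\tfrac12 .
$$

\head{Proof} Let $\mathcal N$ be a standard normal variable. Put $\chi(w)=1\wedge(w/\sqrt\delta-a)^+$, $v(t,w)=\E\chi(w+\sqrt{s+\delta-t}\,\mathcal N)$ and $W_t=B^1_t-B^1_s-\kappa(t-s)$. Define
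$$
X_t=X_s\,\frac{v(t,W_t)}{v(s,0)},\qquad Z_t=X_s\,\frac{\partial_wv(t,W_t)}{v(s,0)} .
$$
Then ${\rm d}X=Z\dd W$. The pointwise bounds follow from $0\le v,\ \sqrt\delta\,\partial_wv\le1$ and $v(s,0)\ge\PP(\mathcal N\ge a+1)\ge e^{-(a+3)^2/2}$. The density of the law of $W_{s+\delta}$ with respect to that of $\sqrt\delta\,\mathcal N$ is $e^{-\kappa w-\kappa^2\delta/2}$. This is at most $e^{-\kappa a\sqrt\delta}$ where $\chi(w)>0$, which gives the bound on the mean. Finally, $X_{s+\delta}=0$ when $W_{s+\delta}\le0$.\fin

We concatenate such steps with $a=1$, starting at time $0$ from a constant $X_0$. The steps are indexed by $j=j_0,j_0+1,\dots$, where $j_0\ge1$. Step $j$ has parameters $\kappa_j$ and $\delta_j\ge4^{-j}$, and during it we write $D=\kappa_jZ$. Each step multiplies $X$ by at most $e^8$. So, during step $j$ and at its end respectively,
\begin{equation}
0\le Z\le X_0e^{9j},\qquad \E X\le X_0\exp\Big(-\sum_{i=j_0}^j\kappa_i\sqrt{\delta_i}\Big).\tag{12}
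\end{equation}
In the next proof $R_j:=e^{10j}$. Since $(\phi\wedge bh)(r)/r$ is nonincreasing,
\begin{equation}
10\,\big((\phi\wedge bh)(R_j)/R_j\big)^2\ge K(b;R_j,R_{j+1}).\tag{13}
\end{equation}

\head{Proof of Theorem 3} (i) Let $g(z)=\bar h(|z^{11}|)e_1$, where $z^{11}$ is the first entry of $z$. Take $\kappa_j=\bar h(R_j)/R_j$. By (13), $\sum_j\kappa_j^2=\infty$.

Fix $n\ge1$. Take $X_0=n$ and $j_0\ge n$ with $\sum_{j\ge j_0}4^{-j}\le T/2$. Run the steps $j_0\le j\le j_1$ with
$$
\delta_j=\frac{T\kappa_j^2}{2S}+4^{-j},\qquad S=\sum_{j=j_0}^{j_1}\kappa_j^2,
$$
and then keep $X$ constant until time $T$. By (12), $Z\le R_j$ in step $j$, so $D\le\bar h(Z)$. Also $\E X_T\le ne^{-\sqrt{TS/2}}$, which is at most $2^{-n}$ for $j_1$ large. Call this bounded process $X^{(n)}$, and let $\xi=\sum_nX^{(n)}_Te_1\in L^1$.

Suppose that $(y,z)$ is a class (D) solution. Its first component $y^1$ is a supermartingale, so $y^1\ge0$. The drift of $X^{(n)}-y^1$ is at least $-\lam|Z-z^{11}|$. By Girsanov's theorem, $X^{(n)}-y^1$ is a local submartingale under an equivalent measure. It is bounded above and is nonpositive at time $T$. Hence $y^1_0\ge n$ for every $n$, which is impossible.

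(ii) Choose $(r_n)$ such that $m_n=K(b_n;r_n,r_{n+1})$ satisfies $\sum_n4^n/m_n<\infty$. Since $m_n\le\lam^2\ln(r_{n+1}/r_n)$, we have $\ln r_n\ge10\cdot2^n$ for large $n$. Let $\mathcal B_n=\{j:r_n<R_j\le r_{n+1}\}$. For $j\in\mathcal B_n$ put
$$
\kappa_j=\frac{(\phi\wedge b_nh)(R_j)}{R_j},\qquad S_n=\sum_{j\in\mathcal B_n}\kappa_j^2,\qquad \delta_j=\Big(\frac{2^{n+1}\kappa_j}{S_n}\Big)^2+4^{-j}.
$$
By (13), $10S_n\ge m_n-10\lam^2$. So we can choose $n_1$ such that the blocks $\mathcal B_n$, $n\ge n_1$, have total duration at most $T$, and such that $b_n\le e^j$ for $j\in\mathcal B_n$, $n\ge n_1$.

Run all the steps in these blocks from $X_0=b_{n_1}^{-2}$, and put $X=Z=D=0$ afterwards. By Lemma 3, $X$ is a.s.\ absorbed at $0$ after finitely many steps. Thus $X$ is continuous, $Z$ is pathwise bounded, and $X_T=0$.

Let $s_n$ be the starting time of block $n$. Since $\sum_{j\in\mathcal B_n}\kappa_j\sqrt{\delta_j}\ge2^{n+1}$, (12) gives $\E X_{s_n}\le b_n^{-2}$. Letting $n\to\infty$ in the martingale property of $X+\int D\dd t$ on $[0,s_n]$, we get $X_t=\E_t\int_t^TD\dd u$. So $X$ is of class (D).

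Let $\bar b_t=b_n$ on $[s_n,s_{n+1})$, and $\bar b_t=1$ after the last block. Let $M=\int_0^\cdot\bar bZ\dd B^1$. We have
\begin{equation}
\E\Big|\int_{s_n}^{s_{n+1}}Z\dd B^1\Big|=\E\Big|X_{s_{n+1}}+\int_{s_n}^{s_{n+1}}D\dd t-X_{s_n}\Big|\le2\,\E X_{s_n}.\tag{14}
\end{equation}
Since $\sum_n b_n^{-1}<\infty$, $M$ is a uniformly integrable martingale. In step $j$ we have $Z\le\bar bZ\le R_j$ by (12), and therefore
\begin{equation}
D\le\phi(Z),\qquad D\le h(\bar bZ).\tag{15}
\end{equation}
Define
\begin{equation}
g(t,z)=\min\big\{D_t,\ \phi\big((z^{11}-\bar b_tZ_t)^+\big)\big\}\,e_1.\tag{16}
\end{equation}
This generator has modulus $\phi$ and vanishes unless $z^{11}>\bar bZ$. So $|g(t,z)|\le h(|z|)$ by (15), and (H1)--(H3) hold.

The generator equals $0$ at $z^{11}=\bar bZ$ and equals $De_1$ at $z^{11}=(\bar b+1)Z$. Hence both $Me_1$ and $(M+X)e_1$ are first components of class (D) solutions with terminal value $M_Te_1$. They differ at time $0$. Both are $L^1$ solutions by Lemma 1 with $F=D$.\fin

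We now reduce (U) to an integral test.

\head{Proposition 6} (U$'$) implies (U). The converse holds if $\phi/h$ is nondecreasing on $[1,\infty)$.

\head{Proof} Write $K_n(r)=K(b_n;1,r)$ and $K_n=K(b_n)$. Since $K$ is nondecreasing, (U$'$) is equivalent to $\sum_n4^n/K_n=\infty$. This implies (U).

Conversely, let $\phi/h$ be nondecreasing and $\sum_n4^n/K_n<\infty$. We show that (U) fails, and may assume (E). For $n\ge1$ define $m_n$ by $1/m_n=8\sum_{i\ge n}2^{i-n}/K_{i-1}$. Then
$$
m_n\le K_{n-1}/8,\qquad m_{n+1}\ge2m_n,\qquad \sum_n4^n/m_n<\infty .
$$
It suffices to find a sequence with $K(b_n;r_n,r_{n+1})=m_n$ for all $n$. The ratio $(\phi\wedge b_{n+1}h)/(\phi\wedge b_nh)$ is nondecreasing, so
\begin{equation}
K_{n+1}(r)/K_{n+1}\le K_n(r)/K_n.\tag{17}
\end{equation}
Put $r_1=1$ and $\pi_n=\sum_{0\le i\le n-2}b_i^{-2}<1/4$. We show by induction that
\begin{equation}
K_n(r_n)\le m_n+\pi_nK_n.\tag{18}
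\end{equation}
Given (18), we have $K_n(r_n)+m_n\le K_n/2$. So $r_{n+1}$ exists, and $K_n(r_{n+1})\le2m_n+\pi_nK_n$.

If $\phi(r_{n+1})\le b_nh(r_{n+1})$, then $K_{n+1}(r_{n+1})=K_n(r_{n+1})$, and (18) follows for $n+1$.

Otherwise $\phi>b_nh$ on $[r_{n+1},\infty)$. By the previous induction step, or because $r_1=1$ when $n=1$,
$$
K_{n-1}(r_{n+1})\le K_{n-1}(r_n)+m_n\le2m_n+K_{n-1}/4\le K_{n-1}/2 .
$$
Hence
$$
K_n\ge K(b_n;r_{n+1},\infty)=b_{n-1}^2\,K(b_{n-1};r_{n+1},\infty)\ge b_{n-1}^2K_{n-1}/2\ge4b_{n-1}^2m_n .
$$
Now (17) gives $K_{n+1}(r_{n+1})\le(2m_n/K_n+\pi_n)K_{n+1}\le\pi_{n+1}K_{n+1}$, which implies (18) for $n+1$.\fin

For $\phi(r)=\lam r$ and $h(r)=\gamma r^\alpha$, splitting the integral at $b^{1/(1-\alpha)}$ gives $K(b)\le C(1+\ln b)$. So (U$'$) holds, and we obtain the following.

\head{Corollary 1} Assume (H1)--(H3) with $\phi(r)=\lam r$ and $h(r)=\gamma r^\alpha$, where $\alpha\in(0,1)$. For each $\xi\in L^1$, BSDE (1) has a unique $L^1$ solution. Condition (2) is not needed.\medskip

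In the examples $L(r)=\ln(r_0+r)$, with $r_0$ so large that the functions below are moduli. The orders of $K(b)$ as $b\to\infty$ are found by splitting the integral where $\phi=bh$.

\head{Example 1} Let $\phi(r)=\lam r$ and $h(r)=r\exp(-L(r)^p)$ with $0<p<1$. Then $K(b)\asymp(\ln b)^{1/p}$. So $L^1$ solutions always exist, and they are always unique if and only if $p\ge1/2$. For instance, take $p=1/2$ and $\rho(u)=u\ln(1/u)$ for $u\le1/e$, constant afterwards. The generator
$$
g(y,z)=-|y|^2y+\Big(\rho(|y|)+h(|z|)\sin\frac{|z|}{h(|z|)}\Big)e_1
$$
satisfies (H1)--(H3) with $\lam=2$. Its BSDE has a unique $L^1$ solution for every $\xi\in L^1$.

\head{Example 2} Let $\phi(r)=rL(r)^{-p}$ and $h(r)=rL(r)^{-p'}$ with $0\le p\le p'$. Then (E) holds if and only if $p'>1/2$. In that case $K(b)$ is bounded for $p>1/2$, is of order $\ln b$ for $p=1/2$, and is of order $b^{(1-2p)/(p'-p)}$ for $p<1/2$. So (U) holds if and only if $p'>1/2$ and $p\ge1/2$. The case $p=0$ shows that Lipschitz continuity cannot replace the increment condition in the uniqueness theorem of \cite{FHT1}.

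\section{Stability of the $L^1$ solutions}

\head{Theorem 4} Assume (U), and fix $\Gamma\ge1$ and $\beta\in(0,1)$. As $\eps\to0$,
$$
\|y-y'\|_1+\|y-y'\|_{\s^\beta}+\|z-z'\|_{\M^\beta}\longrightarrow0
$$
uniformly over all $(\Gamma,\eps)$-pairs. If (U) fails, this is false for some $\Gamma$.

\head{Proof} The last assertion follows from Theorem 3(ii). Assume (U). Let $\mu_0\in(0,1)$, and take $\eps\le\mu_0$ as in Proposition 5. Put $R=1+e^{A_1T}$ and $\tau=\inf\{t:V_t\ge1\}\wedge T$.

We have $|\hat y|\le R+V$ everywhere. Since $V_0<1$, we also have $|\hat y|\le R$ on $[0,\tau]$. Moreover $\PP(\tau<T)\le\mu_0$, so $\E|\hat y_\tau|\le(R+1)\mu_0$. Proposition 2 gives
$$
\E\Big[\sup_{t\le\tau}|\hat y_t|^2+\int_0^\tau|\hat z_t|^2\dd t\Big]\le w:=\omega_R\big((R+2)\mu_0\big).
$$
Separating the events $\{\tau=T\}$ and $\{\tau<T\}$, we get $\|\hat y\|_1\le\sqrt w+(R+1)\mu_0$. By Proposition 1 and Lemma 1, for $r>0$,
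$$
\PP\Big(\sup_t|\hat y_t|\ge r\Big)\le1\wedge\frac{\|\hat y\|_1}r,\qquad
\PP\Big(\int_0^T|\hat z_t|^2\dd t\ge r^2\Big)\le1\wedge\frac Cr\wedge\Big(\mu_0+\frac w{r^2}\Big).
$$
Integrate against $\beta r^{\beta-1}\dd r$ and let $\mu_0\to0$.\fin

\head{Remark 1} Theorem 4 contains Theorem 4 of \cite{Fan18}. It needs neither (2) nor uniform convergence of the generators.\medskip

Finally we determine the rate under the hypotheses of \cite{BDH}.

\head{Theorem 5} Let $\rho(u)=Au$, $\phi(r)=\lam r$ and $h(r)=\gamma r^\alpha$ with $\alpha\in(0,1)$. Put
$$
\varpi(\eps):=\eps\exp\Big(\lam\sqrt{\frac{2T\ln(1/\eps)}{1-\alpha}}\ \Big),\qquad0<\eps\le1 .
$$

(i) Every $(\Gamma,\eps)$-pair satisfies $\|y-y'\|_1\le C\varpi(\eps)$.

(ii) There is $c>0$ such that for each small $\eps$ some $(4+AT,\eps)$-pair with $g=g'$ satisfies $|y_0-y_0'|\ge c\,\varpi(\eps)$.

\head{Proof} (i) By Proposition 1 it suffices to consider small $\eps$. By (5) with $\eta=\eps$, the process $x_t=X^\eps_t+\int_0^t\Delta\dd u$ satisfies (6). Fix a stopping time $\theta$, and put $\mu=\E x_\theta$ and $\Lambda=\ln(1/\mu)$. Then $\eps\le\mu\le\|\hat y\|_1+2\eps$. By Theorem 4, $\Lambda\to\infty$ as $\eps\to0$, uniformly over all pairs and all $\theta$.

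Apply Proposition 4 with $a=\Lambda^{-1/2}$. By (7), $\ell\le as/2+C/a$. Hence
$$
\frac{Ce^\ell}\mu\,\frac{h(R)}R\le\exp\big(\Lambda+C\sqrt\Lambda-c_as\big),\qquad c_a:=\frac{1-\alpha}2-2a\ge\frac{1-\alpha}4 .
$$
The right side equals $e^{-c_a(s-s^*)}$, where
$$
s^*=\frac{\Lambda+C\sqrt\Lambda}{c_a}\le\frac{2\Lambda}{1-\alpha}+C'\sqrt\Lambda
$$
and $C'$ is another constant of the same kind. By (7), (8) and the Cauchy--Schwarz inequality,
\begin{align*}
\ln\frac\mu\eps&\le C+\Big(T\int_0^\infty\min\big\{\lam,\,e^{-c_a(s-s^*)}\big\}^2\dd s\Big)^{1/2}\\
&\le C+\Big(T\lam^2s^*+\frac T{2c_a}\Big)^{1/2}\le C+\lam\sqrt{\frac{2T\Lambda}{1-\alpha}} .
\end{align*}
Since $\Lambda\le\ln(1/\eps)$ and $\E|\hat y_\theta|\le\mu$, this proves (i).

(ii) For $a$ large put $L=e^{(a+3)^2/2}/\sqrt T$ and $b=\lam L^{1-\alpha}/\gamma\ge1$. Use Lemma 3 once on $[0,T]$, with $\kappa=\lam$ and $X_0=1/b$. Then $bZ\le L$, so
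$$
D:=\lam Z\le\gamma(bZ)^\alpha .
$$
Thus (15) holds with $\bar b=b$. Take the generator (16) and $M=b\int_0^\cdot Z\dd B^1$. As in (14), $\E|M_T|\le2$.

The terminal values $(M_T+X_T)e_1$ and $M_Te_1$ have $L^1$ norms at most $3$. Their distance in $L^1$ is at most $\eps:=b^{-1}e^{-\lam a\sqrt T}$. The corresponding solutions differ at time $0$ by $X_0=\eps e^{\lam a\sqrt T}$.

The number $\eps$ is continuous in $a$ and tends to $0$ as $a\to\infty$, so it takes all small values. Moreover $\ln(1/\eps)=(1-\alpha)a^2/2+O(a)$, which gives $a=\sqrt{2\ln(1/\eps)/(1-\alpha)}+O(1)$. Hence $X_0\ge c\,\varpi(\eps)$.\fin

\head{Remark 2} Under the hypotheses of \cite{BDH}, the map $\xi\mapsto y$ is therefore H\"older continuous of every order less than $1$, from bounded subsets of $L^1$ to the norm $\|\cdot\|_1$. No Lipschitz estimate holds uniformly over the class. The estimate of \cite{KR} has the exponent $\alpha q(1-q)$ with $q\in(\alpha,1)$.

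\end{document}
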